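\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\ev}[1]{\langle\Psi,#1\Psi\rangle}
\newcommand{\loglam}{\log\vec\lambda}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Short Proof of the Spectral Gap\\ of $d$-dimensional PVBS models on half-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bishop, Nachtergaele and Young that the single
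species Product Vacua with Boundary States (PVBS) model on a half-space of $\bZ^d$, with
parameters $\lambda_1,\dots,\lambda_d\in(0,\infty)$ and inward unit normal $m$, is gapped
unless $(\log\lambda_1,\dots,\log\lambda_d)$ is a non-positive multiple of $m$. The proof
consists of a two-site identity and the triangle inequality along one lattice path. It
covers all dimensions, normals and parameters at once, and it needs neither finite-volume
approximations nor a general criterion for spectral gaps. The same estimate yields the exact
gap on $\bZ^d$. Together with a trial function, it shows that the gap on a half-space
closes quadratically in the angle between $m$ and the gapless orientation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A spectral gap above the ground state is the standing hypothesis in much of the theory of
quantum phases, and it is usually hard to verify when the interaction terms do not commute.
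Boundaries add to the difficulty, since a system that is gapped in the bulk can have
excitations of arbitrarily small energy along an edge. It is therefore useful to have
examples in which the role of the boundary can be seen directly.

The Product Vacua with Boundary States (PVBS) models provide such examples. Bachmann and
Nachtergaele defined them on chains \cite{BN}. Bachmann, Hamza, Nachtergaele and Young
\cite{BHNY} proved that the single species model on $\bZ^d$ is gapped when none of its
parameters equals one, and they found a slanted half-plane on which it is gapless.
Bishop, Nachtergaele and Young \cite{BNY} then settled the question for all half-spaces:
away from the isotropic point, exactly one orientation of the boundary is gapless. Their
proof applies the martingale method \cite{N} once for each coordinate direction, on finite
volumes adapted to the normal and to the parameters. It distinguishes four cases in two
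dimensions and three in general dimension.

Later work has considered other geometries and more species. Bishop \cite{B} treated two
species on $\bZ^d$, again by the martingale method. Kastoryano and Lucia \cite{KL} recovered
the gap on rectangular boxes by a recursive method. Lemm and Nachtergaele \cite{LN} used a
finite-size criterion for any number of species on a torus, in a perturbative regime.
Closest to our approach is an observation of Tan, Zhang and Liao \cite[Appendix E]{TZL}.
They write the many-particle Hamiltonian as a compression of a sum of one-particle
Hamiltonians, and so obtain the exact gap on a square torus by Fourier transformation.
We know of no proof for general half-spaces other than that of \cite{BNY}.

In this work we prove the theorem of \cite{BNY} in about a page, by bounding the Hamiltonian
below by a multiple of the particle number. The tools are classical. The description of the
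model by hard-core bosons goes back to \cite{BHNY}, and replacing a state $\Psi$ by the
function $x\mapsto a_x\Psi$ is a standard device of second quantization. Estimating a
difference by telescoping along a path is the idea of the Poincar\'e inequalities of Diaconis
and Stroock \cite{DS}. What we add is the observation that a half-space is closed under
addition, so that the translates of a single path suffice, whatever the boundary and however
many particles are present.

\section{The Model and the Main Results}\label{sec:model}

\subsection{The single species PVBS model}
Fix $d\geq2$, parameters $\lambda_1,\dots,\lambda_d\in(0,\infty)$ and a unit vector
$m\in\bR^d$. We write $e_1,\dots,e_d$ for the standard basis, and set
\[
\loglam=(\log\lambda_1,\dots,\log\lambda_d),\qquad
\lambda^x=e^{x\cdot\loglam},\qquad
D=\{x\in\bZ^d: m\cdot x\geq0\}.
\]
Throughout, $\Gamma$ stands for either $D$ or $\bZ^d$. Each site of $\Gamma$ carries a copy of
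$\bC^2$ with basis $\ket0$ (empty) and $\ket1$ (occupied). The interaction on the bond
$\{x,x+e_j\}$ is the projection
\begin{equation}\label{interaction}
h_{x,x+e_j}=\ket{\phi_j}\bra{\phi_j}+\ket{11}\bra{11},\qquad
\phi_j=\frac{\ket{01}-\lambda_j\ket{10}}{\sqrt{1+\lambda_j^2}},
\end{equation}
where the first label refers to $x$. We also write $h_{x+e_j,x}$ for the same operator.

The GNS Hilbert space $\cH_\Gamma$ of the vacuum has an orthonormal basis labeled by the
finite sets of occupied sites. Let $\Omega$ be the empty configuration, and let $\cF$ be the
space of finite linear combinations of basis vectors. With $a_x=\ket0\bra1$ acting at
the site $x$, define on $\cF$
\[
H_j=\sum_{x:\ x,\,x+e_j\in\Gamma}h_{x,x+e_j},\qquad
H^\Gamma=\sum_{j=1}^dH_j,\qquad
N=\sum_{x\in\Gamma}a_x^*a_x .
\]
On any given vector of $\cF$ only finitely many terms are non-zero. The operator $H^\Gamma$
preserves the particle number, and $0\leq H^\Gamma\leq 2dN$ because
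$h_{x,y}\leq a_x^*a_x+a_y^*a_y$. Its closure is therefore a direct sum of bounded non-negative
operators. This closure is the GNS Hamiltonian, and we keep the symbol $H^\Gamma$ for it.
The spectral gap $\gamma(\Gamma)$ is the supremum of all $s\geq0$ such that
$\spec(H^\Gamma)\cap(0,s)=\emptyset$.

Inequalities involving $N$ are meant as quadratic forms on $\cF$. Since $H^\Gamma\Omega=0$,
$N\geq 1-\ket\Omega\bra\Omega$, and $\cF$ is a core for $H^\Gamma$, we have for any $g>0$
\begin{equation}\label{criterion}
H^\Gamma\geq gN\quad\Longrightarrow\quad
\ker H^\Gamma=\bC\Omega\ \text{ and }\ \gamma(\Gamma)\geq g.
\end{equation}

\subsection{Summary of Results}
Let $\delta$ be the Euclidean distance from $\loglam$ to the outward normal ray
$\{-sm:s\geq0\}$. Explicitly,
\begin{equation}\label{delta}
\delta=\|p\|,\qquad p=\loglam+\kappa m,\qquad \kappa=\max\{0,\,-m\cdot\loglam\}.
\end{equation}
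If $m\cdot\loglam<0$, then $\delta=\|\loglam\|\,|\sin\theta|$, with $\theta$ the angle between
$\loglam$ and $-m$. Otherwise $\delta=\|\loglam\|$. Our first statement sharpens
\cite[Theorem 2.1]{BNY}; the two are compared in Remark \ref{rem:compare}.

\begin{theorem}[Upper Bound]\label{thm:upper}
For all $\vec\lambda$ and $m$ we have $\gamma(D)\leq\min\{\delta^2/2,\ \sqrt d\,\delta\}$.
In particular, $H^D$ is gapless when $\delta=0$.
\end{theorem}

The main result is the converse, which is \cite[Theorem 2.2]{BNY}. Its hypothesis is
equivalent to $\delta>0$.

\begin{theorem}[Existence of a Spectral Gap]\label{thm:gap}
Suppose that $\loglam\neq-\|\loglam\|\,m$. Then $H^D\geq gN$ for some $g>0$. Consequently,
$\ker H^D=\bC\Omega$ and $\gamma(D)>0$.
\end{theorem}

The proof also gives the following quantitative form of \cite[Corollary 2.3]{BNY}.

\begin{corollary}\label{cor:bulk}
The gap in the bulk is $\gamma(\bZ^d)=\sum_{j=1}^d(1-\lambda_j)^2/(1+\lambda_j^2)$. It is
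positive unless all $\lambda_j=1$.
\end{corollary}

Finally, a more careful choice of path makes the constant in Theorem \ref{thm:gap} explicit.

\begin{proposition}\label{prop:explicit}
If $\delta>0$, then Theorem \ref{thm:gap} holds with
\[
g=\frac{\delta^2}{2}\cdot\frac{e^{-2\|\loglam\|_1}}{(1+\sqrt d\,\delta)^2}.
\]
\end{proposition}

Thus, for fixed $\vec\lambda\neq(1,\dots,1)$, the gap is bounded above and below by positive
multiples of $\theta^2$ as $\theta\to0$.

\subsection{About the Proofs}
A state of zero energy would have to satisfy $a_{x+u}\Psi=\lambda^ua_x\Psi$ for all
$x,u\in D$. If $\lambda^u>1$, then translation by $u$ would increase the $\ell^2$ norm of
$x\mapsto a_x\Psi$. This is impossible, because $D+u\subset D$. For a general state, the
failure of this relation is controlled by the energy, and the gap follows. The hypothesis
of Theorem \ref{thm:gap} is needed only to find one site $u\in D$ with $\lambda^u>1$.

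The complete proof of Theorem \ref{thm:gap} is Section \ref{sec:method} together with the
first proof in Section \ref{sec:gap}. It uses no outside results. Theorem \ref{thm:upper} is
proved in Section \ref{sec:upper}, and Proposition \ref{prop:explicit} in the Appendix.
We work in infinite volume throughout. In particular, we do not reprove the gap estimates for
special finite volumes that occur as intermediate steps in \cite{BNY}.

\section{Path Method for Lower Bounds on the Spectral Gap}\label{sec:method}

We first write the energy of a bond as a square.

\begin{lemma}\label{lem:bond}
For nearest neighbors $x,y\in\Gamma$ and $\Psi\in\cH_\Gamma$,
\begin{equation}\label{bond}
\|(\lambda^{-x}a_x-\lambda^{-y}a_y)\Psi\|^2=(\lambda^{-2x}+\lambda^{-2y})\,\ev{h_{x,y}}.
\end{equation}
\end{lemma}

\begin{proof}
Both sides are symmetric in $x$ and $y$, so let $y=x+e_j$. The operator
$b=a_y-\lambda_ja_x$ acts by
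\[
b\ket{00}=0,\qquad b\ket{01}=\ket{00},\qquad b\ket{10}=-\lambda_j\ket{00},\qquad
b\ket{11}=\ket{10}-\lambda_j\ket{01}.
\]
Comparing with \eqref{interaction} gives $b^*b=(1+\lambda_j^2)h_{x,y}$. Now use
$\lambda^{-x}a_x-\lambda^{-y}a_y=-\lambda^{-y}b$ and
$\lambda^{-2y}(1+\lambda_j^2)=\lambda^{-2x}+\lambda^{-2y}$.
\end{proof}

Next we sum \eqref{bond} over the translates of a path.

\begin{lemma}\label{lem:path}
Let $0=z_0,z_1,\dots,z_n=u$ be sites of $\Gamma$ with $z_k-z_{k-1}=\pm e_{j_k}$, and set
$w_k=(\lambda^{-2z_{k-1}}+\lambda^{-2z_k})^{1/2}$. Then, for every $\Psi\in\cF$,
\begin{equation}\label{path}
(1-\lambda^{-u})\,\ev{N}^{1/2}\leq\sum_{k=1}^nw_k\,\ev{H_{j_k}}^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\Gamma$ is closed under addition, $x\mapsto x+z_k$ maps $\Gamma$ injectively into
itself. Hence
\[
F_k(x)=\lambda^{-z_k}a_{x+z_k}\Psi,\qquad x\in\Gamma,
\]
defines $F_k\in\ell^2(\Gamma;\cH_\Gamma)$, with $\|F_0\|^2=\ev{N}$ and
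$\|F_n\|\leq\lambda^{-u}\|F_0\|$. Apply \eqref{bond} to the sites $x+z_{k-1}$ and $x+z_k$,
multiply by $\lambda^{2x}$, and sum over $x\in\Gamma$. Different $x$ give different bonds of
$\Gamma$ in the direction $j_k$, so
\[
\|F_{k-1}-F_k\|^2=w_k^2\sum_{x\in\Gamma}\ev{h_{x+z_{k-1},\,x+z_k}}\leq w_k^2\,\ev{H_{j_k}}.
\]
The triangle inequality $\|F_0\|-\|F_n\|\leq\sum_k\|F_{k-1}-F_k\|$ now gives \eqref{path}.
\end{proof}

\section{Existence of a Spectral Gap in Every Dimension}\label{sec:gap}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
By hypothesis $\loglam\neq0$, and the unit vector $\nu=\loglam/\|\loglam\|$ differs from $-m$.
Therefore $m+\nu$ has the positive inner product $1+m\cdot\nu$ with both $m$ and $\nu$.
The same sign conditions hold for a lattice point $u$ nearest to a sufficiently large
positive multiple of $m+\nu$. Thus $u\in D$ and $\lambda^u>1$.

Write $u$ as a sum of steps $\pm e_j$, and take first those steps that do not decrease
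$m\cdot x$. Along the resulting path, $m\cdot z_k$ rises from $0$ and then falls to
$m\cdot u\geq0$, so the path lies in $D$. Since $H_j\leq H^D$, Lemma \ref{lem:path} gives
\[
H^D\geq gN,\qquad g=\left(\frac{1-\lambda^{-u}}{w_1+\dots+w_n}\right)^2>0.
\]
The remaining claims follow from \eqref{criterion}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bulk}]
Apply Lemma \ref{lem:path} with $\Gamma=\bZ^d$ to the one-step path from $0$ to $u=\pm e_j$,
with the sign chosen so that $\lambda^u\geq1$. For either sign this yields
\[
H_j\geq\frac{(1-\lambda_j)^2}{1+\lambda_j^2}\,N.
\]
Summing over $j$ and using \eqref{criterion} shows that
$\gamma(\bZ^d)\geq\sum_j(1-\lambda_j)^2/(1+\lambda_j^2)$. The reverse inequality is the
variational bound \cite[Theorem 2.3(ii)]{BHNY}.
\end{proof}

\section{An Upper Bound on the Spectral Gap}\label{sec:upper}

The one-particle subspace of $\cH_D$ is a copy of $\ell^2(D)$. By Lemma \ref{lem:bond}, the
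restriction $K$ of $H^D$ to this subspace is the bounded operator with quadratic form
\begin{equation}\label{oneparticle}
\langle f,Kf\rangle=\sum_{j=1}^d\ \sum_{x:\ x,\,x+e_j\in D}
\frac{|f(x+e_j)-\lambda_jf(x)|^2}{1+\lambda_j^2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
We first check that $\ker K=\{0\}$. For $\delta>0$ this follows from Theorem \ref{thm:gap}, so
let $\delta=0$ and $Kf=0$. The ordering of steps in Section \ref{sec:gap} joins every site of
$D$ to the origin within $D$. Hence \eqref{oneparticle} forces
$f(x)=f(0)\lambda^x=f(0)e^{-\kappa m\cdot x}$. Choose $j$ with $m_j\neq0$. Each of the
infinitely many lattice lines parallel to $e_j$ contains a site with $0\leq m\cdot x\leq1$,
so $f\in\ell^2(D)$ only if $f(0)=0$. As $K$ has no kernel and no spectrum in $(0,\gamma(D))$,
the spectral theorem gives $K\geq\gamma(D)$.

For $\epsilon>0$, take
\[
f(x)=\exp(-\kappa\,m\cdot x-\epsilon\|x\|_1),
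\]
which belongs to $\ell^2(D)$. On a bond $\{x,x+e_j\}$, define angles $\alpha,\beta\in(0,\pi/2)$
by $\tan\alpha=\lambda_j$ and $\tan\beta=f(x+e_j)/f(x)$. The corresponding term of
\eqref{oneparticle} is
\[
\big(f(x+e_j)\cos\alpha-f(x)\sin\alpha\big)^2=\big(f(x)^2+f(x+e_j)^2\big)\sin^2(\beta-\alpha).
\]
By \eqref{delta}, $\log\tan\alpha-\log\tan\beta=p_j\pm\epsilon$. The derivative of
$s\mapsto\arctan e^s$ is $1/(2\cosh s)\leq1/2$, so $|\beta-\alpha|\leq(|p_j|+\epsilon)/2$.
Each site lies on at most two bonds in a given direction, and therefore
\[
\gamma(D)\leq\frac{\langle f,Kf\rangle}{\|f\|^2}
\leq2\sum_{j=1}^d\min\Big\{1,\ \frac{(|p_j|+\epsilon)^2}{4}\Big\}.
\]
Letting $\epsilon\to0$ gives $\gamma(D)\leq\sum_j\min\{2,\,p_j^2/2\}$. This sum is at most
$\delta^2/2$. It is also at most $\sum_j|p_j|\leq\sqrt d\,\delta$, since a minimum of two
non-negative numbers does not exceed their geometric mean.
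\end{proof}

\begin{remark}\label{rem:compare}
For $m\cdot\loglam<0$, the bound stated in \cite[Theorem 2.1]{BNY} is
\[
\gamma(D)\leq\frac{2(d-1)}{c(m)\,c(\vec\lambda)^2}\,\delta,
\]
where $c(v)$ is the smallest non-zero value of $|v_j|$. It is derived there after reflecting
the coordinates so that all $m_j\geq0$. In those coordinates $c(\vec\lambda)<1$ and
$c(m)\leq1$, so the bound follows from Theorem \ref{thm:upper} and $\sqrt d\leq2(d-1)$.
The statement has to be read with this normalization, because $c(\vec\lambda)$ is not
invariant under reflections. For $d=2$, $m=-e_1$ and $\lambda_1=\lambda_2=10$, its right side
is less than $0.05$, whereas Lemma \ref{lem:path} with $u=e_2$ gives $\gamma(D)\geq81/101$.
Theorem \ref{thm:upper} holds in all coordinates.
\end{remark}

\section*{Appendix}

We obtain the explicit constant from a path that follows the ray through $p$.

\begin{proof}[Proof of Proposition \ref{prop:explicit}]
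By \eqref{delta}, either $\kappa=0$ or $m\cdot p=0$, and in both cases $m\cdot p\geq0$ and
$p\cdot\loglam=\delta^2$. Let $I_j=[0,1]$ if $m_j\geq0$ and $I_j=[-1,0]$ otherwise, and set
$Q=I_1\times\dots\times I_d$ and $L=\|\loglam\|_1$. For $t\geq0$, every $z\in tp+Q$ satisfies
\begin{equation}\label{cube}
m\cdot z\geq0,\qquad\lambda^{-z}\leq e^{L-t\delta^2}.
\end{equation}

We construct an infinite path $0=z_0,z_1,\dots$ that stays in the moving cube $tp+Q$ as the
time $t$ increases from $0$. For each $j$ with $p_j\neq0$, the path makes the step
$\sgn(p_j)e_j$ at the times $t=r/|p_j|$. Here $r$ runs over $0,1,2,\dots$ if
$\sgn(p_j)\in I_j$, and over $1,2,\dots$ otherwise. Simultaneous steps are made in any order.
The $j$-th coordinate of the current site, minus $tp_j$, then drifts across $I_j$ between
these times and jumps back to the other endpoint at each of them. It stays zero if $p_j=0$.
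Thus both ends of a step made at time $t$ lie in $tp+Q$.

By \eqref{cube}, the path lies in $D$, we have $\lambda^{-z_n}\to0$, and a step made at time
$t$ has weight $w_k\leq\sqrt2\,e^{L-t\delta^2}$. The total weight $W_j$ of the steps in the
direction $j$ vanishes if $p_j=0$, and otherwise satisfies
\[
W_j\leq\sqrt2\,e^L\sum_{r=0}^\infty e^{-r\delta^2/|p_j|}
\leq\sqrt2\,e^L\Big(1+\frac{|p_j|}{\delta^2}\Big).
\]
Hence $W=(W_1,\dots,W_d)$ has Euclidean norm $\|W\|\leq\sqrt2\,e^L(\sqrt d+1/\delta)$.
Letting $n\to\infty$ in \eqref{path} and using the Cauchy--Schwarz inequality, we find
\[
\ev{N}^{1/2}\leq\sum_{j=1}^dW_j\,\ev{H_j}^{1/2}\leq\|W\|\,\ev{H^D}^{1/2},
\]
which is the claimed bound.
\end{proof}

\end{document}
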